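\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.6cm]{geometry}

\title{The dependence of the reconstructed Tevatron $W$ charge asymmetry\\ on the antiquark distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive how the $W$ charge asymmetry obtained by neutrino weighting depends on the $W$ polarisation, and hence on the antiquark distributions, assumed in the analysis. An identity valid for arbitrary weights and to all orders in QCD shows that neither the choice of weights nor iteration removes this dependence. For slowly varying distributions it equals that of the lepton asymmetry. We solve the iteration in closed form at leading order for exponential rapidity distributions, and in our examples it retains 93--124\% of the sensitivity of the lepton asymmetry. A change in the antiquarks can therefore separate the lepton asymmetries in different $p_T$ bins, and raise the true $W$ asymmetry, while hardly moving the reconstructed one. The conflict reported between the CDF $W$ data and the binned D{\O} lepton data came from a comparison with the true asymmetry, so it does not establish that the two are incompatible. We give the quantity that should be fitted instead. No new global fit is performed.
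\end{abstract}

\section{The $W$ asymmetry from neutrino weighting}

Thorne, Martin, Stirling and Watt~\cite{TMSW} found that a global fit of parton distribution functions (PDFs) with free deuterium corrections could describe both the CDF $W$ charge asymmetry~\cite{CDFW} and the D{\O} electron asymmetry~\cite{D0e08} for $p_T>25$~GeV. However, PDFs that described the electron data in separate $p_T$ bins gave $\chi^2>100$ for the 13 CDF points. A related puzzle was seen within the CDF sample itself~\cite{Schellman}. Parameterisations have since become more flexible~\cite{MMSTWW} and both measurements have been superseded~\cite{D0e15,CDFe21}, but reconstructed $W$ data remain important. The final D{\O} $W$ asymmetry~\cite{D0W} replaces the electron data in MSHT20~\cite{MSHT}. In CJ26~\cite{CJ26} it anchors $d/u$ at large $x$, and through this the deuteron corrections. These fits treat the data as measurements of the true asymmetry $A_W$.

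The $W$ rapidity is not observed. In the method of Bodek \emph{et al.}~\cite{Bodek} each event is shared between the two solutions for the neutrino momentum. The weights use the simulated ratio $Q$ of antiquark- to quark-initiated production, and the rapidity distribution is updated iteratively. The dependence on $Q$ has been estimated numerically with PDF error sets~\cite{Bodek,CDFW,D0W} and is regarded as small~\cite{PDF4LHC}. The iteration has also been simulated for the LHC~\cite{Lohwasser}. We know of no analytic result, and here we derive one for arbitrary weights. Except where stated we assume an on-shell $W$, perfect resolution and full coverage in pseudorapidity.

Consider one $W$ charge. Let $y$, $q_T$, $M$ and $M_T=(M^2+q_T^2)^{1/2}$ refer to the $W$. Let $\eta$ be the lepton pseudorapidity and $\phi$ its azimuth relative to $\vec q_T$, and put $t=\eta-y$ and $\tau=|t|$. The lepton transverse momentum and the Collins--Soper angle~\cite{CS} are
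\begin{equation}
p_T=\frac{M^2}{2(M_T\cosh t-q_T\cos\phi)},\qquad \cos\theta=\frac{2p_T\sinh t}{M}.
\end{equation}
An event therefore fixes $\eta$, $\tau$, $q_T$ and $\phi$, but not the sign of $t$, which is that of $\cos\theta$ (see e.g.~\cite{RW}). Cuts on transverse quantities do not depend on this sign. Inside such cuts we write the cross section as $E(y)+{\rm sgn}(t)\,O(y)$, suppressing the arguments $\tau,q_T,\phi$, and we put $d\Gamma=d\tau\,dq_T\,d\phi$. The odd part $O$ contains the angular coefficients $A_1$, $A_4$ and $A_6$. It does not contribute to the rapidity distribution $\sigma(y)=2\int d\Gamma\,E$. At any order in QCD the measured distribution is
\begin{equation}
S(\eta)=E(\eta-\tau)+O(\eta-\tau)+E(\eta+\tau)-O(\eta+\tau).
\label{S}
\end{equation}

By a weighting we mean any rule that gives a share $w$ of an event to $y=\eta-\tau$ and a share $1-w$ to $y=\eta+\tau$, with $0\le w\le1$. The share may depend on all the measured variables, on the input PDFs and on the result of the analysis. The raw histogram is
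\begin{equation}
R[S](y)=\int d\Gamma\,\big\{w(y+\tau)S(y+\tau)+[1-w(y-\tau)]S(y-\tau)\big\}.
\end{equation}
Let $S_0[f]$ be the simulated distribution after reweighting it to the rapidity distribution $f(y)$. The converged result $\hat\sigma$, corrected for migration, is the one for which simulation and data give the same histogram:
\begin{equation}
K\hat\sigma=R[S],\qquad Kf\equiv R\big[S_0[f]\big].
\label{closure}
\end{equation}
In the ideal form of the method of~\cite{Bodek}, $w$ is the fraction of $S_0[\hat\sigma]$ that comes from $y=\eta-\tau$. Then $K\hat\sigma=\hat\sigma$, and (\ref{closure}) is the fixed point of the iteration, which is the Richardson--Lucy algorithm~\cite{RL}.

Now suppose that the true odd part exceeds the simulated one, at the same $\sigma$, by $\delta O$. We take the even part to be modelled correctly. This is automatic at leading order (LO), and otherwise it gives a separate additive term at given weights. From (\ref{S}) and (\ref{closure}),
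\begin{equation}
K(\hat\sigma-\sigma)=R[\delta S],\qquad \delta S=\delta O(\eta-\tau)-\delta O(\eta+\tau).
\label{bias}
\end{equation}
Define $\Phi_W(y_0)=\int_{y_0}^\infty dy\,R[\delta S]$ and $\Phi_\ell(y_0)=\int d\Gamma\int_{y_0}^\infty d\eta\,\delta S$. These are the cross sections that $\delta O$ carries across $y_0$ in the weighted histogram and in the lepton distribution. Our main result is that, \emph{for every weighting},
\begin{align}
\Phi_W(y_0)&=\int d\Gamma\int_{y_0-\tau}^{y_0+\tau}d\eta\,\big[(1-w)\,\delta O(\eta-\tau)+w\,\delta O(\eta+\tau)\big],\label{PhiW}\\
\Phi_\ell(y_0)&=\int d\Gamma\int_{y_0-\tau}^{y_0+\tau}d\eta\;\delta O(\eta).\label{Phil}
\end{align}
All that the weighting does is replace $\delta O$ at the lepton by an average of its values at the two solutions.

Equation (\ref{Phil}) follows from (\ref{bias}) by shifting the integration variable. To prove (\ref{PhiW}), put $g_\pm=\Theta(\eta\pm\tau-y_0)$ and $\delta O_\pm=\delta O(\eta\pm\tau)$. An event contributes $wg_-+(1-w)g_+$ to the histogram above $y_0$, and
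\begin{multline}
[wg_-+(1-w)g_+](\delta O_--\delta O_+)\\
=(g_+-g_-)\big[(1-w)\delta O_-+w\,\delta O_+\big]+g_-\delta O_--g_+\delta O_+ .
\end{multline}
The last two terms cancel on integration over $\eta$, since $g_-\delta O_-$ and $g_+\delta O_+$ are translates of each other. The factor $g_+-g_-$ is 1 for $|\eta-y_0|<\tau$ and 0 otherwise, which gives (\ref{PhiW}). With an efficiency $\epsilon(\eta)$, the same steps multiply the integrand by $\epsilon$ and add the term $\int d\Gamma\int_{y_0}^\infty dy\,\delta O(y)[\epsilon(y+\tau)-\epsilon(y-\tau)]$, which does not involve $w$.

Three bounds follow, all independent of the weights. First, $\Phi_W$ lies between the values obtained by replacing the bracket in (\ref{PhiW}) by the smaller and by the larger of $\delta O_\pm$. Both are attained, by weights equal to 0 or 1. Second, subtracting (\ref{Phil}) gives
\begin{equation}
|\Phi_W(y_0)-\Phi_\ell(y_0)|\le\int d\Gamma\;2\tau^2\sup_{|y-y_0|\le2\tau}|\partial_y\,\delta O| ,
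\label{close}
\end{equation}
so the two are exactly equal where $\delta O$ is flat. Third, $K$ has a non-negative kernel and conserves events, so $\int|Kf|\le\int|f|$. Since $R[\delta S]$ integrates to zero, $\int|R[\delta S]|\ge2|\Phi_W(y_0)|$. If $\delta O$ has a fixed sign, as it does when $A_4$ is everywhere too large or too small, (\ref{bias}) then gives
\begin{equation}
\int dy\,|\hat\sigma-\sigma|\;\ge\;2\int d\Gamma\int_{y_0-\tau}^{y_0+\tau}d\eta\;\min\big(|\delta O_-|,|\delta O_+|\big)
\label{nogo}
\end{equation}
for every $y_0$. Thus no weighting, iterated or not, is free of the assumed polarisation. Analyses that instead fit the polarisation to the $p_T$ spectrum~\cite{Manca} are outside this class.

The equality with the lepton is not an artefact of the zero width. The reflection $t\to-t$ at fixed true mass leaves all transverse momenta unchanged, so their distribution, integrated over $\eta$, is independent of $O$. Suppose a procedure reconstructs the rapidity as $\eta$ plus a function of the measured transverse momenta. Then $\delta O$ shifts its mean by exactly as much as it shifts the mean of $\eta$, for any line shape and any $\eta$-independent resolution.

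\section{Comparison with the lepton asymmetry}

We first keep only one derivative with respect to rapidity, for weights that vary smoothly with $\eta$. Let $\bar t(y)$ and $\bar t_0(y)$ be the true and simulated means of $t$ inside the cuts. By (\ref{Phil}) and (\ref{close}), $\Phi_W\simeq\Phi_\ell\simeq\sigma(\bar t-\bar t_0)$. The bias is already of first order, so $K$ can be replaced by 1 in (\ref{bias}). Expanding (\ref{S}) in the same way gives the lepton distribution $\sigma_\ell=\int d\Gamma\,S$. The results are
\begin{equation}
\hat\sigma\simeq\sigma-\partial_y[\sigma(\bar t-\bar t_0)],\qquad
\sigma_\ell\simeq\sigma-\partial_y[\sigma\bar t\,].
\label{local}
\end{equation}

At LO, $c\equiv\cos\theta=\tanh t$, and the $W^\pm$ decay distribution is proportional to $(1\mp c)^2+Q(1\pm c)^2$. Hence $O=\mp PuE$, with polarisation $P=(1-Q)/(1+Q)$ and $u=\tanh2\tau$. Let $\langle\cdots\rangle$ denote the average with weight $(1+c^2)\,dc$ over $0<c<c_0$. For $p_T>25$~GeV and $M=80.4$~GeV, $c_0=0.7831$. Then $\bar t=\mp\mu P$, where
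\begin{equation}
\mu=\langle\tau u\rangle=\frac{c_0-(1-c_0^2)\,{\rm artanh}\,c_0}{c_0+c_0^3/3}=0.398 .
\end{equation}
For each asymmetry we write $a={\rm artanh}\,A=\frac12\ln(\sigma^+/\sigma^-)$, and $P_0$ is the simulated polarisation. Equation (\ref{local}) gives the reconstructed asymmetry in two forms:
\begin{equation}
\hat a_W\;\simeq\;a_W+\frac\mu2\sum_\pm\frac{\partial_y[\sigma^\pm(P^\pm-P_0^\pm)]}{\sigma^\pm}
\;\simeq\;a_\ell-\frac\mu2\sum_\pm\frac{\partial_y[\sigma^\pm P_0^\pm]}{\sigma^\pm}.
\label{relation}
\end{equation}
The true polarisation has dropped out of the second form. To this accuracy the reconstructed $W$ asymmetry is the $p_T$-integrated lepton asymmetry, plus an offset fixed by the simulation and the slopes of the rapidity distributions.

The expansion needs checking, because $\tau$ reaches 1.05. For this we use a case that can be solved to all orders in derivatives. Take $\sigma^\pm\propto e^{-\kappa y}$ with constant $P_0$. Perturb it by a relative change $r(y)$ in $\sigma^\pm$ and a change $\delta P(y)$ in polarisation, both proportional to $e^{-\nu y}$. With $\lambda=\kappa+\nu$, the first-order change in (\ref{S}), per unit weight in $\langle\cdots\rangle$, is
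\begin{equation}
\sigma^\pm(\eta)\big[r(\eta)B^\pm_\lambda\mp\delta P(\eta)\,u\sinh\lambda\tau\big],\qquad
B^\pm_\lambda=\cosh\lambda\tau\mp P_0u\sinh\lambda\tau .
\end{equation}
For weights independent of $\eta$, $R$ averages this over $\tau$ with the factor $v=we^{-\lambda\tau}+(1-w)e^{\lambda\tau}$. Changes in the weights cancel in (\ref{closure}) at first order, because data and simulation agree at zeroth order. A lepton $p_T$ bin is an average of the same kind, with $v=1$ inside the bin and $v=0$ outside. In either case $\delta P$ has the same effect as $r=\mp b^\pm\delta P$, and so mimics a change $-b\,\delta P$ in $a_W$, where
\begin{equation}
b^\pm=\frac{\langle v\,u\sinh\lambda\tau\rangle}{\langle v\,B_\lambda^\pm\rangle},\qquad b=\tfrac12(b^++b^-).
\label{b}
\end{equation}
The weights of~\cite{Bodek} are $w=(1\mp P_0u)e^{\kappa\tau}/(2B^\pm_\kappa)$, so $v=B^\pm_{-\nu}/B^\pm_\kappa$. For $\nu=0$ they do not depend on the normalisation of $\hat\sigma$, and $\hat\sigma^\pm/\sigma^\pm=1\mp b^\pm\delta P$ solves (\ref{closure}) exactly for finite $\delta P$. The response to a general $\delta P(y)$ follows by Fourier superposition with $\nu=-\kappa/2+ik$. The denominator in (\ref{b}) is then $\langle|B_\lambda|^2/B_\kappa\rangle>0$.

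Table~\ref{tab} gives values of $b$ for $P_0=3/4$, i.e.\ $Q=1/7$, which is about the size used in~\cite{Bodek} near $y=1$. The integrals are elementary. For example, at $(\kappa,\nu)=(1,0)$ the weighted analysis has
\begin{equation}
b^\pm=\frac{2}{c_0+c_0^3/3}\int_0^{c_0}\frac{c^2(1+c^2)\,dc}{1+(1\mp2P_0)c^2},\qquad b^+=0.581,\quad b^-=0.247 .
\end{equation}
A lepton bin has $b=h/(1-P_0^2h^2)$, with $h=2\Delta(\alpha-\sin\alpha\cos\alpha)/\Delta(3\alpha-\sin\alpha\cos\alpha)$. Here $c=\sin\alpha$ and $\Delta$ is the difference across the bin. In the four cases shown, the first-derivative estimate $b=\mu\lambda$ is within 5\% of the $W$ result for constant $\delta P$, and within about 20\% otherwise.

\begin{table}[ht]
\centering
\begin{tabular}{|l|ccc|c|c|}
\hline
 & \multicolumn{3}{c|}{$b$ for lepton $p_T$ (GeV)} & $b$ for & \\
$(\kappa,\nu)$ & 25--35 & $>35$ & $>25$ & weighted $W$ & $\delta\hat a_W/\delta a_W$\\
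\hline
small & $0.710\lambda$ & $0.157\lambda$ & $0.398\lambda$ & $0.398\lambda$ & 0\\
$(1,0)$ & 0.744 & 0.156 & 0.405 & 0.414 & $-0.02$\\
$(0,1)$ & 0.744 & 0.156 & 0.405 & 0.469 & $-0.16$\\
$(2,0)$ & 1.391 & 0.307 & 0.820 & 0.759 & $+0.07$\\
$(1,1)$ & 1.391 & 0.307 & 0.820 & 1.014 & $-0.24$\\
\hline
\end{tabular}
\caption{Sensitivity to the polarisation at LO, from (\ref{b}). A measurement of the true $W$ asymmetry would have $b=0$. The last column is the fraction of a true shift that is reconstructed when the $p_T>25$~GeV lepton distributions are held fixed.}
\label{tab}
\end{table}

Other weights would help little. At $(1,0)$, any $\eta$-independent weighting gives $b^\pm=h_v/(1\mp P_0h_v)$. Here $h_v$ is the mean of $2c^2/(1+c^2)$ with the extra weight $v\cosh\tau$, which lies between $1/(1+c)$ and $1/(1-c)$. The smallest mean $h_*$ is reached by taking the larger weight where $2c^2/(1+c^2)<h_*$ and the smaller one elsewhere. With $c_*^2=h_*/(2-h_*)$, it solves
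\begin{equation}
\int_0^{c_0}dc\,\frac{(2-h_*)c^2-h_*}{1+c\;{\rm sgn}(c-c_*)}=0 .
\end{equation}
This gives $h_*=0.27$ and $b=0.28$, still 69\% of the lepton value.

We can now return to the conflict found in~\cite{TMSW}. Reduce the antiquark fraction, so that $\delta P>0$, and adjust $\sigma^\pm$ to keep the $p_T>25$~GeV lepton distributions fixed. At $(1,0)$ the asymmetry $a$ rises by $0.25\,\delta P$ in the upper $p_T$ bin and falls by $0.34\,\delta P$ in the lower one. The true $a_W$ rises by $0.40\,\delta P$, but $\hat a_W$ changes by only $-0.01\,\delta P$. A fit that improves the separate bins in this way appears to predict too large a $W$ asymmetry, although the measured quantity has hardly moved. Equation (\ref{relation}) also accounts for the agreement in~\cite{TMSW} between the $W$ data and the combined $p_T$ bin, since these are nearly the same measurement.

The bins can also be separated by steepening $\sigma^\pm$, and (\ref{relation}) shows that $\hat a_W$ does follow that part of the shift. Without the fitted PDFs we cannot say how much of the $\chi^2>100$ would survive. Nor can we say how large a $\delta P$ the other data would allow.

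The consistent prediction for trial PDFs is obtained by computing their $S$ and solving (\ref{closure}) with the final $w$ and $K$ of the experiment. This is linear in $S$, so it can be included in an interpolation grid. Where the experimental simulation is unavailable, (\ref{local}) gives the leading correction. The systematic error from varying $Q$ should then be dropped, because it has become a calculable shift correlated with the fitted antiquarks.

As an illustration of the size, at $(1,0)$ a 10\% change in $Q$ gives $|\delta P|=0.022$ and moves $\hat a_W$ by 0.009. This is about twice the total D{\O} error at $|y|=1.1$~\cite{D0W}. The CDF error-set estimate there, 0.0027~\cite{CDFW}, would correspond to a 3\% change in $Q$. In the valence approximation a shift of 0.009 is 1.8\% in $d/u$ at the larger $x$. Since $F_2^d/F_2^p\propto(u+d)/(4u+d)$, this is equivalent to about 0.4\% in the deuterium correction at $d/u=1/2$, ignoring evolution.

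Finally, $W$ and lepton data from the same events are not independent. The weighted rapidity of an event is $\eta+(1-2w)\tau$. At fixed weights, regressing $\eta$ on it leaves a variance no larger than the mean of $\tau^2$, which is 0.33 at LO. The correlation $\rho$ between the two sample means therefore obeys $1-\rho^2\le0.33/{\rm Var}\,\eta$, so $\rho>0.8$ if ${\rm Var}\,\eta\ge1$. This need not affect the largest $x$, where~\cite{CJ26} reports no sizeable double counting, but it applies to the bulk of the events.

In summary, the reconstructed $W$ asymmetry depends on the antiquark fraction about as strongly as the $p_T$-integrated lepton asymmetry does, and no weighting removes this dependence. Equations (\ref{PhiW})--(\ref{nogo}) are exact under the stated assumptions, (\ref{relation}) is the first term of an expansion, and Table~\ref{tab} refers to a solvable LO model. We have not refitted the PDFs or revisited the HERA results of~\cite{TMSW}. A numerical verdict on the compatibility of the asymmetry data, and on the deuterium corrections that they imply, requires a fit in which the $W$ data are compared with $\hat A_W$ rather than $A_W$.

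\end{document}
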